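\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\ud{\mathrm{d}}
\def\ve{\varepsilon}
\def\st{\mathsf{t}}
\def\se{\mathsf{e}}
\def\id{\mathrm{id}}
\def\dil{\mathrm{dil}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Optimal orders of strong approximation for time-changed stochastic differential equations with two drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest error with which a smooth system $\ud X_t=H(X_t)\,\ud t+F(X_t)\,\ud E_t+G(X_t)\,\ud B_{E_t}$ can be solved at a fixed time from $n$ adaptively chosen evaluations of the noise. If $E$ is an inverse $\beta$-stable subordinator, this error has exact order $1/2$, $1$, $1/\beta$ or $1/\beta+1/2$, unless it decays faster than every power of $n$. The Lie brackets of the coefficients decide which case occurs. The classification extends to all regularly varying Laplace exponents with index in $(0,1)$. One explicit scheme, which steps between first passage times of the subordinator, attains the optimal order for every equation in $O(n)$ steps. For stable and tempered stable subordinators we also find the optimal order when iterated integrals up to any given length can be observed.
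\end{abstract}

\section{Introduction}\label{sec1}

Let $B$ be an $m$-dimensional Brownian motion, and let $E$ be the inverse of a subordinator $D$ independent of $B$. Every jump of $D$ creates a time interval, called a \textit{trap}, on which $E$ and $B\circ E$ stand still. If $D$ is stable with index $\beta\in(0,1)$, then $B\circ E$ is the standard model of subdiffusion and arises as a limit of random walks with heavy-tailed waiting times \cite{MS}. A force applied to the particle may be suspended during the traps, or it may continue to act. With both kinds of force present, one arrives at the stochastic differential equation (SDE) in $\R^d$
\begin{equation}\label{SDE}
\ud X_t=H(X_t)\,\ud t+F(X_t)\,\ud E_t+\sum_{j=1}^mG_j(X_t)\,\ud B^j_{E_t},\qquad X_0=x_0,
\end{equation}
whose calculus was developed in \cite{Kobayashi}. Coefficients that also depend on $t$ and $E_t$ are included, since these two processes can be adjoined to the state.

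Strong approximation was first studied for equations without the $\ud t$ term \cite{JumKobayashi,JK19}. Jin and Kobayashi \cite{JK} treated both drifts on the grid $D_{k\delta}$, $k\ge0$. When $H$ is a function of $E_t$ alone, they obtained order $1/2$ for an Euler scheme, and order one if the noise is also additive. They analyzed It\^o--Taylor schemes when $H\equiv0$ and $d=m=1$. Their results for multiplicative noise require $\beta>1/2$, and they observed that their proof fails if $H$ depends on the state. Zuo and Guo \cite{ZuoGuo} showed that the scheme can then fail to converge.

Two remedies are known. On an equidistant grid, Euler-type schemes converge with order $\beta/2$ up to logarithms, and this exponent is sharp for them \cite{ZuoGuo}. Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} give sharp estimates on such grids for general subordinators, without the $\ud t$ term. Alternatively, Guo, Liu and Zuo \cite{GLZ} subdivide the long steps of the grid $D_{k\delta}$ and reach order $1/2$. These works allow rougher or faster growing coefficients than we do. To our knowledge, however, no order above $1/2$ is known for a state-dependent $H$, and the known lower bounds concern particular schemes. This leaves the following question.
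\begin{itemize}
\item[\textbf{(A)}] What is the smallest error that \textit{any} method can achieve for \eqref{SDE} from $n$ evaluations of the noise, and how does it depend on $\beta$?
\end{itemize}
We answer it for each individual equation with smooth coefficients satisfying Assumption $\mathcal H$ of Section \ref{sec3}. Let $F^\circ=F-\frac12\sum_j(\nabla G_j)G_j$, and call a vector field \textit{active} if it does not vanish identically along the solution. (The precise definition is in Section \ref{sec3}.) For a $\beta$-stable subordinator, the optimal order is given by the first row of the following table that contains an active Lie bracket.
\[
\begin{array}{c|c}
\text{bracket}&\text{optimal order}\\ \hline
{[G_i,G_j]}&1/2\\
{[F^\circ,G_j]}&1\\
{[H,G_j]}&1/\beta\\
{[H,F^\circ]}&1/\beta+1/2
\end{array}
\]
If there is no such row, every order is attainable. The first two rows have well-known counterparts for classical SDEs \cite{ClarkCameron,MG}. The last two are specific to the presence of two clocks, and in them \textit{stronger trapping makes the problem easier}. For example, $\ud X_t=\sin(X_t)\,\ud t+\ud B_{E_t}$ with $x_0=0$ and $\beta=1/4$ can be solved with order $4$ from increments alone, and not with a higher order.

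The reason is that \eqref{SDE} is an ordinary differential equation inside a trap. Once about $n$ suitably chosen traps are removed, the path consists of about $n$ pieces on which $B\circ E$, $E$ and $t$ vary by $n^{-1/2}$, $n^{-1}$ and $n^{-1/\beta}$. So the three integrators behave like noises of \textit{weights} $1/2$, $1$ and $1/\beta$. This observation also settles a second question.
\begin{itemize}
\item[\textbf{(B)}] Can every order be reached when $H\not\equiv0$, and how much information does a given order require?
\end{itemize}
If iterated integrals of length at most $q$ can be observed, the optimal order turns out to be $\omega_q-1/2$, where $\omega_q$ is the least total weight of an active bracket of length $q+1$. The upper bounds hold in every dimension and for every driftless subordinator with infinite L\'evy measure.

Our scheme combines several existing ideas: exponential Lie series \cite{CastellGaines}, jump-adapted grids \cite{KHT}, subdivision of the $\ud t$ drift \cite{GLZ}, and exact sampling of first passage events \cite{Chi,GLM,BCT}. The importance of unbiased L\'evy areas for adaptive steps is explained in \cite{FosterJelincic}. Lower bounds for adaptive methods, and their localization, were developed for scalar It\^o equations in \cite{MG,HHM}. The new points are a grid on which the weight $1/\beta$ appears and the areas remain centered, and a lower bound that covers adaptive observation of the clock as well as of the Brownian motion.

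Section \ref{sec2} constructs the grid. Section \ref{sec3} introduces active brackets and states the answers to Questions \textbf{(A)} and \textbf{(B)}. The upper and lower bounds are proved in Sections \ref{sec4} and \ref{sec5}, and Section \ref{sec6} gives examples.

\section{Inverse subordinators and a first-passage grid}\label{sec2}

Throughout, $D$ has no drift, no killing and an infinite L\'evy measure $\nu$. Thus $\E[e^{-sD_u}]=e^{-u\psi(s)}$ with $\psi(s)=\int_0^\infty(1-e^{-sx})\,\nu(\ud x)$, and $E_t=\inf\{u>0:D_u>t\}$ is continuous. We call $t$ \textit{physical} time and $u$ \textit{operational} time, and set $D_{0-}=0$. Let $(\F_u)$ be the usual filtration of $(B,D)$, let $\E_B$ denote expectation with $D$ fixed, and write $\|\cdot\|_p$ for the norm of $L^p(\P)$. A horizon $T>0$ is fixed. Constants $C$ never depend on the step size.

Consider the alphabet $\{\st,\se,1,\dots,m\}$ and the continuous semimartingales
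\[
Z^{\st}_t=t,\qquad Z^{\se}_t=E_t,\qquad Z^j_t=B^j_{E_t}.
\]
For a word $w=a_1\cdots a_k$ of length $|w|=k$, define the Stratonovich integral
\[
S^w_{r,t}=\int_{r<r_1<\dots<r_k<t}\circ\,\ud Z^{a_1}_{r_1}\cdots\circ\ud Z^{a_k}_{r_k}.
\]
Put $S^\emptyset_{r,t}=1$ and $S_{r,t}=\sum_wS^w_{r,t}\,w$, a formal series in noncommuting letters. For any series $z$, let $z^w$ be the coefficient of $w$, let $z_k$ be the part of length $k$, and let $\pi_kz=z_0+\dots+z_k$. Write $[w]=[a_1,[a_2,\dots,[a_{k-1},a_k]\cdots]]$. We use three standard facts \cite[Chapters 1 and 3]{Reutenauer}: Chen's identity $S_{r,t}=S_{r,r'}S_{r',t}$, the fact that $\log S_{r,t}$ is a Lie series, and Dynkin's formula
\begin{equation}\label{dynkin}
z_k=\frac1k\sum_{|w|=k}z^w[w]\qquad\text{for every Lie series }z.
\end{equation}

For a step size $h>0$, put
\[
\delta=1/\psi(1/h).
\]
Both $\delta$ and $h/\delta$ tend to $0$ with $h$, so we may assume $h\le\delta\le1$. Starting from $u_0=t_0=0$, define
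\begin{equation}\label{grid}
u_{k+1}=E_{t_k+h},\qquad t_k'=D_{u_{k+1}-},\qquad t_{k+1}=D_{u_{k+1}}.
\end{equation}
The interval $[t_k,t_k']$ has length at most $h$, and $[t_k',t_{k+1}]$ is a trap. Set
\[
\ell^{(k)}=\log S_{t_k,t_k'},\qquad J_k=t_{k+1}-t_k',\qquad K=\min\{k:t_k\ge T\}.
\]
The $k$th \textit{cell} is the path of increments of $(B,D)$ on $[u_k,u_{k+1}]$. By the strong Markov property, the cells are i.i.d., and the noise after $u_k$ is independent of $\F_{u_k}$. We abbreviate $\tau=u_1$, $\ell=\ell^{(0)}$ and $J=J_0$.

A driftless subordinator passes a given level by a jump a.s.\ \cite[Section III.2]{Bertoin}. With $\ell(u)=\log S_{0,D_u}$, the compensation formula therefore gives, for Borel $\varphi\ge0$,
\begin{equation}\label{comp}
\E[\varphi(\ell,J)]=\int_0^\infty\E\Big[\mathbf 1_{\{D_u\le h\}}\int_{(h-D_u,\infty)}\varphi(\ell(u),x)\,\nu(\ud x)\Big]\ud u .
\end{equation}

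\begin{lemma}\label{cells}
\begin{enumerate}[(i)]
\item $\P(\tau>u)\le e^{1-u/\delta}$ for all $u\ge0$.
\item $\E[(J\wedge T)^p]\le C\delta$ for each $p\ge1$.
\item $\limsup_{h\to0}\E[e^{c\delta K}]<\infty$ for each $c>0$. In particular, $\E[K]\le C/\delta$ for small $h$.
\item $(\ell_1,J,\ell_2)$ and $(\ell_1,J,-\ell_2)$ have the same law.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\P(\tau>u)\le\P(D_u\le h)\le e\,\E[e^{-D_u/h}]$, which is (i). Since $J$ is one of the jumps of $D$ in $[0,\tau]$, compensation gives $\E[(J\wedge T)^p]\le\E[\tau]\int(x\wedge T)^p\,\nu(\ud x)$. This proves (ii).

For (iii), optional stopping gives
\[
1-\E[e^{-st_1}]=\psi(s)\,\E\Big[\int_0^\tau e^{-sD_u}\,\ud u\Big].
\]
Taking $s=1/h$ and using $t_1\ge h$ yields $\E[\tau]\ge\delta/2$. For $s\le1/h$ the right side is then at least $\psi(s)\delta/6$. Hence
\[
\P(K>k)\le e^{sT}\E[e^{-st_k}]\le e^{sT}e^{-k\delta\psi(s)/6},
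\]
and it suffices to choose $s$ with $\psi(s)=12c$.

For fixed $u$, reversing the order of the increments of $(B,D)$ on $[0,u]$ preserves their law and preserves $\ell(u)_1$, which contains $D_u$. It changes the sign of the areas $\ell(u)^{ab}=\frac12(S^{ab}_{0,D_u}-S^{ba}_{0,D_u})$, as polygonal approximation shows. So (iv) follows from \eqref{comp}.
\end{proof}

\section{Time-changed SDEs, active brackets and minimal errors}\label{sec3}

Put $V_{\st}=H$, $V_{\se}=F^\circ$ and $V_j=G_j$, so that \eqref{SDE} reads $\ud X=\sum_aV_a(X)\circ\ud Z^a$. We identify vector fields with first order differential operators. For $w=a_1\cdots a_k$, let $V_w=V_{a_1}\cdots V_{a_k}$ and $f_w=V_w\,\id$, where $\id(x)=x$ and $f_\emptyset=\id$. Extend this linearly by $V(z)=\sum_wz^wV_w$. Then $V_{[w]}:=V([w])$ is the iterated Lie bracket of the corresponding vector fields. We assume throughout:
\begin{itemize}
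\item[$\mathcal H$:] The coefficients are smooth, and for every word $w$, all derivatives of $f_w$ of order at least one are bounded.
\end{itemize}
This holds if the coefficients are bounded together with all their derivatives, and also if they are affine. Under $\mathcal H$, equation \eqref{SDE} has a unique strong solution \cite{Kobayashi}. We write $X^x$ for the solution started at $x$, and $\jx=1+|x|$.

Define the \textit{size} of a word by
\[
\sigma(\st)=h,\qquad\sigma(\se)=\delta,\qquad\sigma(j)=\delta^{1/2},\qquad\sigma(a_1\cdots a_k)=\sigma(a_1)\cdots\sigma(a_k).
\]

\begin{lemma}\label{taylor}
Fix a word $w$, an integer $M\ge1$ and $p\ge2$. For small $h$,
\begin{equation}\label{size}
\Big\|\sup_{t\le t_0'}|S^w_{0,t}|\Big\|_p\le C\sigma(w).
\end{equation}
Moreover, $R_t(x)=X^x_t-\sum_{|v|\le M}f_v(x)S^v_{0,t}$ satisfies $\|\sup_{t\le t_0'}|R_t(x)|\|_p\le C\jx\delta^{(M+1)/2}$.
\end{lemma}

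\begin{proof}
Fix the path of $D$ and write $\|Y\|_*=\E_B[\sup_{t\le t_0'}|Y_t|^p]^{1/p}$. Let $\tilde\sigma$ be defined like $\sigma$, with $\tau$ in place of $\delta$. Since $t_0'\le h$ and $E_{t_0'}=\tau$, the Burkholder--Davis--Gundy inequality gives $\|\int Y\,\ud Z^a\|_*\le C\tilde\sigma(a)\|Y\|_*$ for continuous adapted $Y$. Conversion to It\^o integrals replaces some pairs of equal adjacent Brownian letters by $\se$, which does not change $\tilde\sigma$. Hence $\|S^w_{0,\cdot}\|_*\le C\tilde\sigma(w)$.

By repeated use of the chain rule, $R$ is the sum over all words $v=a_1\cdots a_{M+1}$ of the iterated integrals with innermost integrand $f_v(X^x)$. If $a_1$ is a Brownian letter, conversion now also produces a term in which $f_v(X^x)\circ\ud Z^{a_1}$ is replaced by $\frac12f_{a_1v}(X^x)\,\ud E$. All these functions grow at most linearly. Gronwall's inequality with the integrator $t+E_t$ gives $\|X^x\|_*\le C\jx e^{C\tau}$, as in the proof of \cite[Proposition 3.1]{JK}. Thus
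\[
\|R\|_*\le C\jx e^{C\tau}(h+\tau^{1/2})^{M+1}.
\]
Now average over $D$, using Lemma \ref{cells}(i).
\end{proof}

Since $\sigma$ is multiplicative, H\"older's inequality shows that the family of bounds \eqref{size} is preserved under sums, products, logarithms, exponentials, truncations and expectations of series. We use this without further comment.

Call a smooth function or vector field $g$ \textit{null} if $\int_0^T|g(X_t)|\,\ud E_t=0$ a.s., and \textit{active} otherwise. A word $w$ is \textit{active} if $V_{[w]}$ is. The next lemma shows in particular that $g$ is active whenever $g(x_0)\ne0$. It adapts to two clocks the semimartingale argument behind Norris' lemma \cite{Norris}.

\begin{lemma}\label{null}
If $g:\R^d\to\R$ is null, then a.s.\ $g(X_{D_u})=0$ for all $u<E_T$, and $V_ag$ is null for every letter $a$.
\end{lemma}

\begin{proof}
The first claim follows from $\int_0^T|g(X_t)|\,\ud E_t=\int_0^{E_T}|g(X_{D_u})|\,\ud u$ and right continuity. Taking left limits, we see that $g(X)$ vanishes at both ends of each trap $[D_{u-},D_u]$ with $u<E_T$. In a trap, $\dot X=H(X)$. So $V_{\st}g(X)$ has integral zero over each such trap and vanishes at one of its points. The jump times of $D$ are dense, so approximation from the right gives $V_{\st}g(X_{D_u})=0$ for all $u<E_T$. Thus $V_{\st}g$ is null.

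Since $D$ has no drift, the traps cover almost all of $[0,D_u]$. Hence $\int_0^{D_u}V_{\st}g(X_r)\,\ud r=0$ for $u<E_T$. By It\^o's formula, the continuous semimartingale
\[
\int_0^t\Big(V_{\se}+\frac12\sum_jV_j^2\Big)g(X_r)\,\ud E_r+\sum_j\int_0^tV_jg(X_r)\,\ud B^j_{E_r}
\]
vanishes at $t=D_u$ for $u<E_T$. It is constant on traps, so it vanishes on $[0,T]$. Its quadratic variation and its finite variation part are therefore zero. This shows that $V_jg$ and $(V_{\se}+\frac12\sum_jV_j^2)g$ are null. Applying the same conclusion to $V_jg$ shows that $V_j^2g$ is null, and hence so is $V_{\se}g$.
\end{proof}

Let $\mathcal R$ be the set of points at which $V_vV_{[w]}f_{v'}$ vanishes for all words $v,v'$ and all inactive words $w$. The product of a null function and a smooth function is null. So Lemma \ref{null} gives
\begin{equation}\label{inR}
x_0\in\mathcal R,\qquad\text{and}\qquad X_{t_k}\in\mathcal R\ \text{ a.s.\ on }\{t_k<T\}.
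\end{equation}
It also shows that $aw$ is inactive whenever $w$ is. For $q\ge1$, put
\[
\rho_q=\rho_q(h)=\max\{\sigma(w):|w|=q+1,\ w\text{ active}\},
\]
with $\max\emptyset=0$. Every longer active word ends with an active word of length $q+1$, so
\begin{equation}\label{longer}
\sigma(w)\le\rho_q\delta^{1/2}\qquad\text{if $w$ is active and }|w|\ge q+2.
\end{equation}

We now describe the competing methods. A \textit{query} is either an operational time $u$, or a physical time $t$, in which case we set $u=E_t$. Its \textit{answer at level $q$} is the pair
\[
\big(\pi_qS_{0,D_{u-}},\ \pi_qS_{0,D_u}\big).
\]
At level $1$ this amounts to $(u,B_u,D_{u-},D_u)$. For a physical query, $S_{0,t}=S_{0,D_{u-}}e^{(t-D_{u-})\st}$. So two queries give all iterated integrals of length at most $q$ over any prescribed interval.

An \textit{algorithm of level $q$} makes queries one after another, decides when to stop, and returns a vector $\hat X$. Each choice is a Borel function of the earlier answers and of a random seed independent of $(B,D)$. The algorithm may depend in any way on the equation, on $T$ and on $\psi$. The \textit{minimal error} is
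\[
e_{q,p}(n)=\inf\|X_T-\hat X\|_p,
\]
where the infimum is over all algorithms of level $q$ whose expected number of queries is at most $n$. We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants for large $n$.

\begin{theorem}\label{mainA}
Let $\psi$ be regularly varying at $\infty$ with index $\beta\in(0,1)$, and let $1\le p<\infty$. Then, according to the first of the following cases that applies,
\[
e_{1,p}(n)\asymp
\begin{cases}
n^{-1/2}&\text{if some $[G_i,G_j]$ is active,}\\
n^{-1}&\text{if some $[F^\circ,G_j]$ is active,}\\
1/\psi^{-1}(n)&\text{if some $[H,G_j]$ is active,}\\
n^{-1/2}/\psi^{-1}(n)&\text{if $[H,F^\circ]$ is active.}
\end{cases}
\]
If none applies, then $e_{1,p}(n)=O(n^{-r})$ for every $r>0$.
\end{theorem}

Give the letters $j$, $\se$, $\st$ the weights $1/2$, $1$, $1/\beta$, respectively, and let $\|w\|$ be the total weight of $w$.

\begin{theorem}\label{mainB}
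Let $\psi(s)=(s+\mu)^\beta-\mu^\beta$ with $\beta\in(0,1)$ and $\mu\ge0$. Let $q\ge1$ and $1\le p<\infty$. Then
\[
e_{q,p}(n)\asymp n^{1/2-\omega_q},\qquad\text{where }\ \omega_q=\min\{\|w\|:|w|=q+1,\ w\text{ active}\}.
\]
If no word of length $q+1$ is active, then $e_{q,p}(n)=O(n^{-r})$ for every $r>0$.
\end{theorem}

\section{Rate of convergence for a first-passage scheme}\label{sec4}

Fix $q\ge1$ and an integer $M\ge q+1$. For a Lie series $z$, let
\[
\Gamma(z,x)=\sum_{|w|\le M}(e^z)^wf_w(x).
\]
This is a Taylor approximation of the time-one flow of $V(z)$. Let $\phi_r$ be the flow of $H$. Let $\hat\phi_r$ be the $k$-fold composition of $\Gamma((r/k)\st,\cdot)$, where $k=\lceil r/\delta\rceil$, and let $\hat\phi_0=\id$. One step of length $r'\le\delta$ has local error at most $Cr'\delta^M\jx$, and differs from the identity by a map with Lipschitz constant $Cr'$. Consequently,
\begin{equation}\label{ode}
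|\phi_r(x)-\hat\phi_r(y)-(x-y)|\le Cr\big(|x-y|+\delta^M\jx\big),\qquad0\le r\le T.
\end{equation}

Put $b=\E[\ell_{q+1}]$ and $\hat\ell^{(k)}=\pi_q\ell^{(k)}+b$. The scheme starts from $X^h_0=x_0$ and is defined by
\begin{equation}\label{scheme}
X^h_t=\begin{cases}
\Gamma\big(\pi_q\log S_{t_k,t},\,X^h_{t_k}\big),&t_k\le t<t_k',\\[2pt]
\hat\phi_{t-t_k'}\big(\Gamma(\hat\ell^{(k)},X^h_{t_k})\big),&t_k'\le t\le t_{k+1}.
\end{cases}
\end{equation}
The second line advances the scheme from $t_k$ to $t_{k+1}$, and the first is an interpolation. For $q=1$ we have $b=0$ by Lemma \ref{cells}(iv). One step then consists of following the vector field
\[
(t_k'-t_k)H+(u_{k+1}-u_k)F^\circ+\sum_j(B^j_{u_{k+1}}-B^j_{u_k})G_j
\]
for unit time, and then following $H$ across the trap.

\begin{theorem}\label{upper}
Let $D$ be any driftless subordinator with infinite L\'evy measure, and let $1\le p<\infty$. For all small $h$,
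\[
\Big\|\sup_{0\le t\le T}|X_t-X^h_t|\Big\|_p\le C\big(\rho_q\,\delta^{-1/2}+\delta^{(M-1)/2}\big).
\]
The value $X^h_T$ is the output of an algorithm of level $q$ whose expected numbers of queries and of evaluations of $\Gamma$ are at most $C/\delta$.
\end{theorem}

The proof rests on an estimate for a single cell. Put
\[
\rho=\rho_q+\delta^{M/2},\qquad\ve=\rho\,\delta^{-1/2},\qquad\bar J=J\wedge T,\qquad\hat\ell=\hat\ell^{(0)}.
\]
Define the random maps
\[
\Psi(x)=\phi_{\bar J}(X^x_{t_0'}),\qquad\hat\Psi(y)=\hat\phi_{\bar J}(\Gamma(\hat\ell,y)),
\]
and
\begin{equation}\label{Xi}
\Xi(x)=\frac1{q+1}\sum_{|w|=q+1}(\ell^w-\E[\ell^w])\,V_{[w]}(x).
\end{equation}

\begin{lemma}\label{onestep}
Let $p\ge2$. The following hold for small $h$, uniformly in $x\in\mathcal R$ and $y\in\R^d$.
\begin{enumerate}[(i)]
\item $|\E[\Psi(x)-x]|\le C\delta\jx$ and $\E[|\Psi(x)-x|^p]\le C\delta\jx^p$.
\item $\Psi(x)-\hat\Psi(y)=x-y+\Xi(x)+\Delta$, where $\E[\Xi(x)]=0$, $\|\Xi(x)\|_p\le C\delta^{1/2}\ve\jx$, and
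\[
|\E[\Delta]|\le C\delta\big(|x-y|+\ve\jx\big),\qquad\E[|\Delta|^p]\le C\delta|x-y|^p+C\delta^{3/2}\ve^p\jx^p.
\]
\item The scheme $X^{h,y}$ started at $y$ satisfies $\sup_{t\le t_1\wedge T}|X^x_t-X^{h,y}_t|\le C|x-y|+\Lambda$, where $\|\Lambda\|_p\le C\delta^{1/2}(|x-y|+\ve\jx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x'=X^x_{t_0'}$ and $y'=\Gamma(\hat\ell,y)$. By Lemma \ref{taylor} with $M=1$, the increment $x'-x$ is the centered variable $\sum_jG_j(x)B^j_\tau$ plus a term of $L^p$ norm at most $C\delta\jx$. Also, $|\Psi(x)-x'|\le C\bar J(\jx+|x'-x|)$. So (i) follows from Lemma \ref{cells}(ii) and the Cauchy--Schwarz inequality.

For (ii), we first compare $\Gamma(\ell,x)$ with $\Gamma(\hat\ell,x)$. By \eqref{dynkin},
\[
\ell-\hat\ell=\sum_{|w|>q}c^w[w],\qquad c^w=\frac{\ell^w-b^w}{|w|}.
\]
Insert this into the identity
\[
e^\ell-e^{\hat\ell}=\sum_{i,j\ge0}\frac{\ell^{\,i}(\ell-\hat\ell)\hat\ell^{\,j}}{(i+j+1)!},
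\]
where the superscripts $i,j$ denote powers. We obtain a finite sum
\begin{equation}\label{alg}
\Gamma(\ell,x)-\Gamma(\hat\ell,x)=\sum_{|w|>q,\ |v|+|w|+|v'|\le M}c^{v,w,v'}\,V_vV_{[w]}f_{v'}(x),
\end{equation}
with $c^{\emptyset,w,\emptyset}=c^w$ and $\|c^{v,w,v'}\|_p\le C\sigma(v)\sigma(w)\sigma(v')$. Inactive words $w$ contribute nothing, because $x\in\mathcal R$. The terms with $v=v'=\emptyset$ and $|w|=q+1$ add up to $\Xi(x)$, which is centered and has norm at most $C\rho_q\jx$. By \eqref{longer}, every other term has norm at most $C\rho_q\delta^{1/2}\jx$. Since $x'=\Gamma(\ell,x)+R_{t_0'}(x)$, it follows that
\[
x'-\Gamma(\hat\ell,x)=\Xi(x)+\Delta_1,\qquad\|\Delta_1\|_p\le C\delta\ve\jx.
\]

Next, $\Gamma(\hat\ell,x)-y'=x-y+\Delta_2$, where
\[
\Delta_2=\sum_{1\le|w|\le M}(e^{\hat\ell})^w\big(f_w(x)-f_w(y)\big).
\]
The coefficients of single Brownian letters are centered, and every other nonempty word has size at most $\delta$. Hence $|\E[\Delta_2]|\le C\delta|x-y|$ and $\|\Delta_2\|_p\le C\delta^{1/2}|x-y|$.

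Finally, let $\Delta_3=\Psi(x)-\hat\Psi(y)-(x'-y')$. By \eqref{ode},
\[
|\Delta_3|\le C\bar J(|x-y|+\Lambda_0),\qquad\Lambda_0=|\Xi(x)|+|\Delta_1|+|\Delta_2|+\delta^M(1+|x'|).
\]
For every $p$ we have $\|\Lambda_0\|_p\le C\delta^{1/2}(|x-y|+\ve\jx)$. Lemma \ref{cells}(ii) now gives
\begin{align*}
\E[|\Delta_3|]&\le C\delta|x-y|+C\delta^{1/2}\|\Lambda_0\|_2,\\
\E[|\Delta_3|^p]&\le C\delta|x-y|^p+C\delta^{1/2}\|\Lambda_0\|_{2p}^p.
\end{align*}
This proves (ii) with $\Delta=\Delta_1+\Delta_2+\Delta_3$.

For $t_0'\le t\le t_1\wedge T$, inequality \eqref{ode} bounds the difference in (iii) by $C(|x-y|+\Lambda_0)$. For $t<t_0'$, repeat \eqref{alg} and the norm estimate for $\Delta_2$ with $\log S_{0,t}$ and $\pi_q\log S_{0,t}$ in place of $\ell$ and $\hat\ell$. No centering is needed here, and the bounds of Lemma \ref{taylor} are uniform in $t$. This gives (iii).
\end{proof}

\noindent\textit{Proof of Theorem \ref{upper}.}\ \
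Let $\Psi_k$, $\hat\Psi_k$ and $\Xi_k$ be the above maps for the $k$th cell. Define
\[
Y_{k+1}=\Psi_k(Y_k),\qquad\hat Y_{k+1}=\hat\Psi_k(\hat Y_k),\qquad Y_0=\hat Y_0=x_0.
\]
On $\{k<K\}\in\F_{u_k}$ all earlier traps are shorter than $T$. On this event, therefore, $Y_k=X_{t_k}\in\mathcal R$ by \eqref{inR}, and $\hat Y_k=X^h_{t_k}$. Consider the vector
\[
W_k=\big(1,\ Y_{k\wedge K},\ \ve^{-1}(Y_{k\wedge K}-\hat Y_{k\wedge K})\big).
\]
By Lemma \ref{onestep}(i) and (ii), for each $p\ge2$,
\begin{equation}\label{Wincr}
\big|\E[W_{k+1}-W_k\mid\F_{u_k}]\big|\le C\delta|W_k|,\qquad\E[|W_{k+1}-W_k|^p\mid\F_{u_k}]\le C\delta|W_k|^p.
\end{equation}
Use the elementary inequality $|x+y|^p\le|x|^p+p|x|^{p-2}x\cdot y+C(|x|^{p-2}|y|^2+|y|^p)$. It gives
\begin{equation}\label{Wmom}
\E[|W_{k+1}|^p\mid\F_{u_k}]\le e^{C_p\delta}|W_k|^p.
\end{equation}
Hence $A_k=e^{-C_p\delta(k\wedge K)}|W_k|^p$ is a nonnegative supermartingale. The maximal inequality $\P(\sup_kA_k>r)\le A_0/r$ shows that $\E[\sup_kA_k^{1/2}]\le C$. By Lemma \ref{cells}(iii),
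\[
\E\big[\sup_k|W_k|^{p/4}\big]\le\E\big[\sup_kA_k^{1/2}\big]^{1/2}\,\E\big[e^{C_p\delta K/2}\big]^{1/2}\le C.
\]
As $p$ is arbitrary, every moment of $W^*=\sup_k|W_k|$ stays bounded as $h\to0$.

The intervals $[t_k,t_{k+1}]$ with $k<K$ cover $[0,T]$. Lemma \ref{onestep}(iii), applied conditionally in each cell, gives
\[
\sup_{t\le T}|X_t-X^h_t|\le C\ve W^*+\max_{k<K}\Lambda_k',
\]
where $\Lambda_k'$ is the variable $\Lambda$ of the $k$th cell. For $p\ge2$,
\[
\E\Big[\max_{k<K}(\Lambda_k')^p\Big]\le C\delta^{p/2}\ve^p\sum_k\E\big[\mathbf 1_{\{k<K\}}|W_k|^p\big]\le C\ve^p\,\E[\delta K(W^*)^p]\le C\ve^p.
\]
This is the asserted error bound.

To compute $X^h_T$, it suffices to query the physical times $t_k+h$ for $k<K$, and the time $T$. At most $2K+T/\delta$ evaluations of $\Gamma$ are needed. Lemma \ref{cells}(iii) completes the proof.\qed

\begin{remark}
(1) Since $\rho_q\le\delta^{(q+1)/2}$, the order is always at least $q/2$. If $m=1$, an active word of length $q+1$ contains $\st$ or $\se$, so the order is at least $(q+1)/2$ once $M\ge q+2$. This extends the It\^o--Taylor orders of \cite{JK} to systems with a state-dependent $H$, with no condition on $\beta$.

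(2) For $q=1$, each step needs one first passage triple of $D$ and one Gaussian vector. In a simulation of $X^h_T$, the level $t_k+h$ can be replaced by $(t_k+h)\wedge T$, because the passage over $T$ reveals which line of \eqref{scheme} applies at $T$. Exact samplers for the triple are available for stable, tempered stable and many other subordinators \cite{Chi,GLM,BCT}. In the stable case the triple depends on the level only through scaling, so the total expected work is $O(1/\delta)$. For $q\ge2$, as for classical It\^o--Taylor schemes, the iterated integrals and the constant $b$ are regarded as given.
\end{remark}

\section{Lower bounds for all adaptive algorithms}\label{sec5}

In this section we assume that some word of length $q+1$ is active and that one of the following conditions holds:
\begin{enumerate}[(a)]
\item $q=1$, and $\psi$ is regularly varying at $\infty$ with index $\beta\in(0,1)$;
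\item $q\ge1$, and $\psi(s)=s^\beta$ with $\beta\in(0,1)$.
\end{enumerate}
In case (a), the possible sizes of active words of length two are
\begin{equation}\label{four}
\delta,\qquad\delta^{3/2},\qquad h\delta^{1/2},\qquad h\delta,
\end{equation}
and each is of smaller order than the one before it. In case (b), $\sigma(w)=\delta^{\|w\|}$. In both cases there is thus a nonempty set $\mathcal W$ of active words of length $q+1$ with $\sigma(w)=\rho_q$ for all small $h$, while all other active words of that length have size $o(\rho_q)$. Define
\[
r_q(n)=\sqrt n\,\rho_q\big(1/\psi^{-1}(n)\big),\qquad\Omega_{\mathcal W}=\Big\{\sum_{w\in\mathcal W}\int_0^T|V_{[w]}(X_t)|\,\ud E_t>0\Big\}.
\]
Then $r_q$ is regularly varying, $r_q(n)\to0$, and $\P(\Omega_{\mathcal W})>0$.

\begin{theorem}\label{lower}
For each $n$, let $\hat X_n$ be the output of an algorithm of level $q$ that makes at most $n$ queries. If $c_n\to0$, then
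\[
\P\big(\Omega_{\mathcal W}\cap\{|X_T-\hat X_n|\le c_nr_q(n)\}\big)\to0.
\]
\end{theorem}

The proof needs two lemmas. They show that the iterated integrals of length $q+1$ in a cell remain random when the shorter ones are known. Let $\mathfrak L$ be the finite-dimensional space of Lie polynomials of degree at most $q+1$. In the next lemma, all series are truncated at length $q+1$.

\begin{lemma}\label{density}
Let $\psi(s)=s^\beta$, and let $U=\int_0^\infty\P(\ell(u)\in\cdot\,)\,\ud u$, a measure on $\mathfrak L$. If $\mathcal N\subset\mathfrak L$ is a Borel set of Lebesgue measure zero, then $U(\{z:z^{\st}<1\}\setminus\mathcal N)>0$.
\end{lemma}

\begin{proof}
Let $\mathbb G=\exp\mathfrak L$, a nilpotent group, and let $\mathbf S_u=S_{0,D_u}$. By Chen's identity, $\mathbf S$ has independent stationary increments in $\mathbb G$. Let $\chi$ be an independent exponential time.

We first claim that a polynomial $P$ with $P(\mathbf S_\chi)=0$ a.s.\ vanishes on all of $\mathbb G$. Indeed, $S_{0,t}$ solves the linear system $\ud S=\sum_aSa\circ\ud Z^a$, which is of the form \eqref{SDE} and satisfies $\mathcal H$. The function $P$ is null for this system. By Lemma \ref{null}, every $V_wP$ vanishes at the initial point $1$. For $z\in\mathfrak L$, the $k$th derivative at $0$ of the polynomial $r\mapsto P(e^{rz})$ is $V(z)^kP(1)=0$. So $P(e^z)=0$, as claimed.

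Let $\dil_r$ be the algebra automorphism that multiplies each word $w$ by $r^{\|w\|}$. By self-similarity, $\dil_r\mathbf S_u$ has the law of $\mathbf S_{ru}$. Define the polynomial map $\vartheta:\mathbb G\to\mathfrak L$ by
\[
\vartheta(g)=\frac{\ud}{\ud r}\Big|_{r=1}(\dil_rg)\,g^{-1}.
\]
It satisfies $\vartheta(gg')=\vartheta(g)+g\vartheta(g')g^{-1}$. Also $\vartheta(e^{[w]})=\|w\|\,[w]$, so its range spans $\mathfrak L$.

Let $k=\dim\mathfrak L$, and let $g_1,\dots,g_k$ be independent copies of $\mathbf S_\chi$. With positive probability, the vectors $\vartheta(g_1\cdots g_i)$, $1\le i\le k$, are linearly independent. To see this, condition on $g_1,\dots,g_{i-1}$ and take a nonzero linear functional that annihilates the first $i-1$ vectors. Its composition with $g\mapsto\vartheta(g_1\cdots g_{i-1}g)$ is a polynomial that does not vanish identically on $\mathbb G$. By the claim, it is nonzero at $g_i$ with positive probability. Induction on $i$ proves the assertion.

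Now set $\Theta(r_1,\dots,r_k)=(\dil_{r_1}g_1)\cdots(\dil_{r_k}g_k)$. At the point $(1,\dots,1)$,
\[
(\partial_i\Theta)\,\Theta^{-1}=\vartheta(g_1\cdots g_i)-\vartheta(g_1\cdots g_{i-1}).
\]
So with positive probability, $\log\Theta$ is a local diffeomorphism there. Take the $r_i$ independent and uniform on $[1/2,2]$, independently of the $g_i$. Then the law of $\log\Theta$ is not carried by any Lebesgue null set. On the other hand, $\Theta$ has the law of $\mathbf S$ at an independent time which has a density. Thus the law of $\log\Theta$ is absolutely continuous with respect to $U$, and $U$ is not carried by a null set either.

Finally, $U\circ\dil_r^{-1}=r^{-1}U$. If the conclusion of the lemma failed, $U$ would be carried by the null set $\bigcup_{j\ge1}\dil_j\mathcal N$.
\end{proof}

Suppose for the moment that $V_{[w^*]}(x_0)\ne0$ for some $w^*\in\mathcal W$. Choose a unit vector $\mathbf n$ with $\mathbf n\cdot V_{[w^*]}(x_0)\ne0$, and put
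\[
\lambda(z)=\frac1{q+1}\sum_{w\in\mathcal W}z^w\,\mathbf n\cdot V_{[w]}(x_0),\qquad\xi_k=\lambda(\ell^{(k)}),\qquad\theta_k=(\pi_q\ell^{(k)},J_k).
\]
The words appearing in $[w^*]$ are rearrangements of $w^*$. Those outside $\mathcal W$ are inactive, so their brackets vanish at $x_0$. Hence \eqref{dynkin} gives
\begin{equation}\label{lambda}
\lambda([w^*])=\mathbf n\cdot V_{[w^*]}(x_0)\ne0.
\end{equation}
For a real random variable $\xi$, let $Q(\xi;l)=\sup_x\P(x\le\xi\le x+l)$. Let $Q(\xi\mid\theta;l)$ be the same quantity for the conditional law given $\theta$.

\begin{lemma}\label{spread}
Suppose $V_{[w^*]}(x_0)\neq0$ as above. There is $\alpha>0$ such that, for all small $h$,
\[
\P\big(Q(\xi_0\mid\theta_0;\alpha\rho_q)\le1-\alpha\big)\ge\alpha.
\]
\end{lemma}

\begin{proof}
In case (b), scaling shows that the probability does not depend on $h$, so take $h=1$. Suppose the conditional law of $\xi_0$ were a.s.\ a point mass. Then $\lambda(\ell)=\varphi(\pi_q\ell,J)$ a.s.\ for some Borel $\varphi$. By \eqref{comp}, there would be $x>1$ such that $\lambda(z)=\varphi(\pi_qz,x)$ for $U$-a.e.\ $z$ with $z^{\st}<1$. By \eqref{lambda}, this equation has exactly one solution on each line parallel to $[w^*]$. Its solution set is therefore Lebesgue null, contradicting Lemma \ref{density}. So with positive probability the conditional law is not a point mass. For such a law, the limit of $Q$ as $l\downarrow0$ is the mass of the largest atom, which is less than $1$. The assertion follows for small $\alpha$.

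In case (a), the conditional law of $\xi_0$ is symmetric by Lemma \ref{cells}(iv). An interval of length $l$ misses $(l,\infty)$ or $(-\infty,-l)$, so
\[
Q(\xi_0\mid\theta_0;l)\le1-\tfrac12\P(|\xi_0|>l\mid\theta_0).
\]
It thus suffices to find $c>0$ with $\liminf_{h\to0}\P(|\xi_0|>c\rho_1)>0$. By \eqref{comp},
\[
\P(|\xi_0|>c\rho_1)\ge\delta\,\nu(h,\infty)\int_0^\infty\P\big(|\lambda(\ell(\delta u))|>c\rho_1,\ D_{\delta u}<h\big)\,\ud u.
\]
The factor $\delta\,\nu(h,\infty)$ has a positive limit by the Tauberian theorem \cite[Section III.1]{Bertoin}. Since $\delta\psi(s/h)\to s^\beta$, the process $D_{\delta\,\cdot}/h$ converges in law to the $\beta$-stable subordinator, while $\delta^{-1/2}B_{\delta\,\cdot}$ is an independent Brownian motion.

The components of $\pi_2\ell(u)$ that involve $D$ are polynomials in $u$, $B_u$, $D_u$, $\int_0^uD_r\,\ud r$ and $\int_0^uD_{r-}\,\ud B^j_r$. In a Skorokhod representation of the rescaled subordinators, with the Brownian motion held fixed, these quantities converge in probability. Hence $(\lambda(\ell(\delta u))/\rho_1,D_{\delta u}/h)$ converges in law to the pair $(\lambda(\ell(u)),D_u)$ of the stable case. By the portmanteau theorem and Fatou's lemma, the lower limit of the integral is at least $U(|\lambda|>c,\ z^{\st}<1)$. This is positive for small $c$, by Lemma \ref{density} with $\mathcal N=\{\lambda=0\}$.
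\end{proof}

We also use the Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov}. It states that there is an absolute constant $C_0$ such that, for independent real variables $\zeta_k$ and $0<l\le l'$,
\begin{equation}\label{KR}
Q\Big(\sum_k\zeta_k;l'\Big)\le C_0\,\frac{l'}{l}\Big(\sum_k\big(1-Q(\zeta_k;l)\big)\Big)^{-1/2}.
\end{equation}

\noindent\textit{Proof of Theorem \ref{lower}.}\ \
In Steps 1--3 we assume that $V_{[w^*]}(x_0)\ne0$ for some $w^*\in\mathcal W$, and we show that $\P(|X_T-\hat X_n|\le c_nr_q(n))\to0$. Fix $\eta\in(0,1)$. With $\alpha$ from Lemma \ref{spread}, put $N=\lceil4n/\alpha\rceil$, and choose $h$ so that $\delta=\eta/N$. Fix $M$ so large that $\delta^{M/2}\le\rho_q$ for small $h$. Put
\[
\varsigma=\sqrt N\rho_q.
\]
Then $\eta^{1/2}\ve/2\le\varsigma\le\eta^{1/2}\ve$. By regular variation, $\varsigma\ge c(\eta)r_q(n)$ for large $n$, with $c(\eta)>0$. Below, $C$ does not depend on $\eta$, and $n$ is large depending on $\eta$.

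\smallskip
\textit{Step 1: linearization over the first $N$ cells.}
Let $\Omega_1=\{t_N<T\}$. By Lemma \ref{cells}(ii),
\[
\P(\Omega_1^c)\le\E[t_N\wedge T]/T\le CN\delta=C\eta.
\]
If $\gamma_k$ is $\F_{u_{k+1}}$-measurable and $j\le N$, orthogonality of martingale differences gives
\begin{equation}\label{sum}
\Big\|\sum_{k<j}\gamma_k\Big\|_2\le N\max_{k<N}\big\|\E[\gamma_k\mid\F_{u_k}]\big\|_2+\sqrt N\max_{k<N}\|\gamma_k\|_2.
\end{equation}
By \eqref{Wmom}, $\|W_k\|_2\le C$ for $k\le N$. So \eqref{Wincr} and \eqref{sum} give
\begin{equation}\label{close}
\|Y_{k\wedge K}-x_0\|_2\le C\eta^{1/2},\qquad\|Y_{k\wedge K}-\hat Y_{k\wedge K}\|_2\le C\eta^{1/2}\ve,\qquad k\le N.
\end{equation}

On $\Omega_1$ we have
\[
X_{t_N}-\hat Y_N=\sum_{k<N}\big(\Xi_k(Y_k)+\Delta^{(k)}\big),
\]
where $\Delta^{(k)}$ is the term $\Delta$ of Lemma \ref{onestep}(ii) for the $k$th cell. That lemma, \eqref{sum} and \eqref{close} yield
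\[
\Big\|\sum_{k<N}\mathbf 1_{\{k<K\}}\Delta^{(k)}\Big\|_2\le CN\delta\ve+C\sqrt N\big(\delta\eta+\delta^{3/2}\big)^{1/2}\ve\le C\eta\ve.
\]
Next consider $\mathbf 1_{\{k<K\}}(\mathbf n\cdot\Xi_k(Y_k)-\xi_k+\E[\xi_k])$. These variables are conditionally centered. In \eqref{Xi}, the inactive words vanish at $Y_k$, and the active words outside $\mathcal W$ have size $o(\rho_q)$. For the words in $\mathcal W$, we replace $Y_k$ by $x_0$, using \eqref{close} and the Lipschitz continuity of $V_{[w]}$. So each variable has $L^2$ norm at most $C\eta^{1/2}\rho_q$. Applying \eqref{sum} once more, we conclude that on $\Omega_1$,
\begin{equation}\label{linear}
\mathbf n\cdot X_{t_N}=\mathbf n\cdot\hat Y_N-N\E[\xi_0]+\sum_{k<N}\xi_k+R,\qquad\|R\,\mathbf 1_{\Omega_1}\|_2\le C\eta^{1/2}\varsigma.
\end{equation}

\smallskip
\textit{Step 2: most cells are not examined.}
Let $\mathcal I$ be the $\sigma$-field generated by the seed, by $\theta_0,\dots,\theta_{N-1}$, and by all increments of $(B,D)$ after $u_N$. It determines $\hat Y_N$, the grid up to $t_N$, and $\pi_qS_{0,t}$ at all these grid points. Given $\mathcal I$, the first $N$ cells are independent, and the law of the $k$th is its conditional law given $\theta_k$.

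By Chen's identity, a query with $u\ge u_N$ or $t\ge t_N$ can be answered from $\mathcal I$. Any other query lies in $[u_k,u_{k+1})$ or in $[t_k,t_{k+1})$ for one index $k<N$, which is determined by the query and $\mathcal I$. It can then be answered from $\mathcal I$ and the $k$th cell, and we say that it \textit{opens} this cell. Let $\mathcal I'$ be generated by $\mathcal I$ and the indices and contents of the opened cells. Then $\hat X_n$ is $\mathcal I'$-measurable. The event that a specified sequence of cells is opened depends only on $\mathcal I$ and those cells. Consequently, given $\mathcal I'$, the unopened cells are still independent and have the same conditional laws as before.

Call the $k$th cell \textit{good} if $Q(\xi_k\mid\theta_k;\alpha\rho_q)\le1-\alpha$. This is an $\mathcal I$-measurable event. By Lemma \ref{spread} and Chebyshev's inequality, with probability tending to one at least $\alpha N/2$ of the first $N$ cells are good. At most $n\le\alpha N/4$ cells are opened, so at least $\alpha N/4$ good cells are then unopened. Fix $\kappa>0$, and apply \eqref{KR} conditionally on $\mathcal I'$, with $l=\alpha\rho_q$ and $l'=2\kappa\varsigma$. For any $\mathcal I'$-measurable real variable $\gamma$, this gives
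\begin{equation}\label{anti}
\P\Big(\Big|\sum_{k<N}\xi_k-\gamma\Big|\le\kappa\varsigma\Big)\le4C_0\alpha^{-2}\kappa+o(1).
\end{equation}

\smallskip
\textit{Step 3: transport to time $T$.}
Let $(\Phi_r)_{r\ge0}$ be the flow of \eqref{SDE} driven by the increments of $(B,D)$ after $u_N$. It is $\mathcal I$-measurable, and its law does not depend on $n$ or $\eta$. The driving semimartingales are continuous, and the coefficients have bounded derivatives of all positive orders. Hence the $\Phi_r$ are a.s.\ diffeomorphisms of $\R^d$, and $\Phi_r(x)$ and $\nabla\Phi_r^{-1}(x)$ are jointly continuous in $(r,x)$ \cite[Section 4.6]{Kunita}. So
\[
C_\Phi=\sup\big\{|\nabla\Phi_r^{-1}(y)|:\ r\le T,\ |y-\Phi_r(x)|\le1\text{ for some $x$ with }|x-x_0|\le1\big\}
\]
is finite a.s., and its law does not depend on $n$ or $\eta$.

On $\Omega_1$ we have $X_T=\Phi_{T-t_N}(X_{t_N})$. Let $\tilde X=\Phi_{T-t_N}^{-1}(\hat X_n)$ on $\Omega_1$, and $\tilde X=0$ elsewhere. This variable is $\mathcal I'$-measurable. Suppose that $\Omega_1$ occurs, that $|X_{t_N}-x_0|\le1$, and that $|X_T-\hat X_n|\le c_nr_q(n)\le1$. Then
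\[
|X_{t_N}-\tilde X|\le C_\Phi c_nr_q(n).
\]
The right side is at most $\kappa\varsigma/2$ with probability tending to one. If also $|R|\le\kappa\varsigma/2$, then \eqref{linear} shows that the event in \eqref{anti} occurs with $\gamma=\mathbf n\cdot(\tilde X-\hat Y_N)+N\E[\xi_0]$. Bounding the exceptional events by \eqref{close} and \eqref{linear}, we obtain
\[
\limsup_{n\to\infty}\P\big(|X_T-\hat X_n|\le c_nr_q(n)\big)\le C\big(\eta+\eta\kappa^{-2}+\kappa\big).
\]
Take $\kappa=\eta^{1/3}$ and let $\eta\to0$.

\smallskip
\textit{Step 4: the general case.}
By right continuity, $\Omega_{\mathcal W}$ is contained in the union over rational $u\ge0$ of the events
\[
\Omega^u=\{D_u<T,\ V_{[w]}(X_{D_u})\ne0\text{ for some }w\in\mathcal W\}\in\F_u.
\]
So it suffices to prove the assertion with $\Omega^u$ in place of $\Omega_{\mathcal W}$. Given $\F_u$, the remaining problem is \eqref{SDE} with initial point $X_{D_u}$, horizon $T-D_u$ and fresh noise. Almost surely, every word inactive for the original problem is inactive for the new one. On $\Omega^u$, some bracket indexed by $\mathcal W$ is nonzero at the new initial point, so $\rho_q$ is unchanged for small $h$.

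With the past fixed, Chen's identity answers each original query by at most one query of the fresh noise. Steps 1--3 therefore give
\[
\P\big(|X_T-\hat X_n|\le c_nr_q(n)\mid\F_u\big)\to0\qquad\text{a.s.\ on }\Omega^u.
\]
Dominated convergence finishes the proof.\qed

\medskip
\noindent\textit{Proof of Theorems \ref{mainA} and \ref{mainB}.}\ \
For the upper bounds, apply Theorem \ref{upper} with $M$ large and $\delta=C_1/n$. Here $C_1$ is chosen so that the expected number of queries is at most $n$. If no word of length $q+1$ is active, the error is $O(n^{-(M-1)/2})$ for every $M$. Otherwise, regular variation shows that it is $O(r_q(n))$, with $r_q$ defined by the same formula as above. By \eqref{four}, $r_1(n)$ is the rate in Theorem \ref{mainA}. In the setting of Theorem \ref{mainB}, we have $h\asymp\delta^{1/\beta}$, and so $r_q(n)\asymp n^{1/2-\omega_q}$.

Before turning to the lower bounds, we extend Theorem \ref{lower} to $\psi(s)=(s+\mu)^\beta-\mu^\beta$ with $\mu>0$, taking for $\mathcal W$ the active words of length $q+1$ and least weight. On $\F_{E_T}$, the law of $(B,D)$ has the positive density $\exp(\mu^\beta E_T-\mu D_{E_T})$ with respect to the law in the stable case. This is the Esscher transform \cite[Section 33]{Sato}, stopped at a time that is finite under both laws. So the two models have the same active words. The increments after $E_T$ are independent of $\F_{E_T}$ and can be made part of the seed. At the cost of one extra query, at $T$, we may thus assume that $\hat X_n$ depends only on $\F_{E_T}$ and the seed. The conclusion of Theorem \ref{lower} then carries over by absolute continuity.

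Now suppose that $e_{q,p}(n)/r_q(n)\to0$ along a subsequence. Take nearly optimal algorithms along it, and interrupt them after $kn$ queries, where $k=\lceil2/\P(\Omega_{\mathcal W})\rceil$. By Markov's inequality, this changes the output with probability at most $\P(\Omega_{\mathcal W})/2$. Since $r_q(kn)\asymp r_q(n)$, there are $c_n\to0$ such that the interrupted algorithms have error at most $c_nr_q(kn)$ on a part of $\Omega_{\mathcal W}$ of probability at least $\P(\Omega_{\mathcal W})/2-o(1)$. This contradicts Theorem \ref{lower}.\qed

\begin{remark}
(1) The lower bounds count only queries and allow unlimited computation. They concern the solution driven by the given noise, and do not restrict methods that only sample its law.

(2) For $q\ge2$, the lower bound is proved only for stable and tempered stable subordinators. We do not treat Lipschitz bounds that grow with $E_t$, which are allowed in \cite{JK}, nor the superlinear coefficients of \cite{GLZ,ZuoGuo}.
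\end{remark}

\section{Examples}\label{sec6}

Let $D$ be $\beta$-stable, and let the nonlinear coefficients below be bounded together with all their derivatives.

\smallskip
\textit{A force that acts during the traps.} Consider the scalar equation
\[
\ud X_t=H(X_t)\,\ud t+\ud B_{E_t}.
\]
Every nonzero bracket of length at least two contains the letter $\st$. The bracket with one $\st$ and $q$ Brownian letters is $\pm H^{(q)}$. If $H'(x_0)\ne0$, the optimal order from increments is therefore $1/\beta$. If $H^{(q)}(x_0)\ne0$, the optimal order at level $q$ is $1/\beta+(q-1)/2$. For the linear force $H(x)=-x$, the only nonzero brackets of length $q+1$ contain $\st$ exactly $q$ times, and the optimal order is $q/\beta$.

\smallskip
\textit{A time-dependent force that is suspended during the traps.} The equation
\[
\ud X_t=f(t,X_t)\,\ud E_t+\ud B_{E_t}
\]
represents the fractional Fokker--Planck equation with a time-dependent force; see \cite{MWK}. After $t$ is adjoined to the state, $H=\partial_t$, $F^\circ=f\partial_x$ and $G=\partial_x$. If $\partial_xf(0,x_0)\ne0$, the optimal order from increments is $1$ for every $\beta$. If $f$ depends on $t$ alone and $f'(0)\ne0$, it is $1/\beta+1/2$.

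\smallskip
\textit{General systems.} If $[G_i,G_j](x_0)\ne0$ for some $i,j$, no method based on increments has order above $1/2$. The order of \cite{GLZ} is thus optimal among all algorithms for such equations. If no $[G_i,G_j]$ is active, in particular whenever $m=1$, scheme \eqref{scheme} with $q=1$ and $M\ge3$ has order at least $1$.

\begin{thebibliography}{99}
\small

\bibitem{Bertoin} J. Bertoin, \textit{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BCT} I. Bio\v{c}i\'c, D. E. Cede\~no-Gir\'on and B. Toaldo, Sampling inverse subordinators and subdiffusions, arXiv:2412.15815.

\bibitem{BJK} I. Bio\v{c}i\'c, S. Jin and K. Kobayashi, Sharp estimates for incremental moments of inverse subordinators and approximation errors for time-changed stochastic differential equations, arXiv:2611.33075.

\bibitem{CastellGaines} F. Castell and J. Gaines, The ordinary differential equation approach to asymptotically efficient schemes for solution of stochastic differential equations, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996).

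\bibitem{Chi} Z. Chi, On exact sampling of the first passage event of L\'evy process with infinite L\'evy measure and bounded variation, arXiv:1207.2495.

\bibitem{ClarkCameron} J. M. C. Clark and R. J. Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, in \textit{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 25, Springer, 1980.

\bibitem{FosterJelincic} J. Foster and A. Jelin\v{c}i\v{c}, On the convergence of adaptive approximations for stochastic differential equations, arXiv:2311.14201.

\bibitem{GLM} J. I. Gonz\'alez C\'azares, F. Lin and A. Mijatovi\'c, Fast exact simulation of the first passage of a tempered stable subordinator across a non-increasing function, \textit{Stochastic Systems} (2025).

\bibitem{GLZ} Q. Guo, W. Liu and R. Zuo, Numerical methods for nonlinear stochastic differential equations driven by subdiffusion, arXiv:2610.41550.

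\bibitem{HHM} M. Hefter, A. Herzwurm and T. M\"uller-Gronbach, Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients, \textit{Ann. Appl. Probab.} 29 (2019).

\bibitem{JK19} S. Jin and K. Kobayashi, Strong approximation of stochastic differential equations driven by a time-changed Brownian motion with time-space-dependent coefficients, arXiv:1903.08706.

\bibitem{JK} S. Jin and K. Kobayashi, Strong approximation of time-changed stochastic differential equations involving drifts with random and non-random integrators, arXiv:2006.10926.

\bibitem{JumKobayashi} E. Jum and K. Kobayashi, A strong and weak approximation scheme for stochastic differential equations driven by a time-changed Brownian motion, arXiv:1408.4377.

\bibitem{Kobayashi} K. Kobayashi, Stochastic calculus for a time-changed semimartingale and the associated stochastic differential equations, \textit{J. Theoret. Probab.} 24 (2011).

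\bibitem{KHT} A. Kohatsu-Higa and P. Tankov, Jump-adapted discretization schemes for L\'evy-driven SDEs, \textit{Stochastic Process. Appl.} 120 (2010).

\bibitem{Kunita} H. Kunita, \textit{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{MWK} M. Magdziarz, A. Weron and J. Klafter, Equivalence of the fractional Fokker--Planck and subordinated Langevin equations: the case of a time-dependent force, \textit{Phys. Rev. Lett.} 101 (2008).

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler, Limit theorems for continuous-time random walks with infinite mean waiting times, \textit{J. Appl. Probab.} 41 (2004).

\bibitem{MG} T. M\"uller-Gronbach, Optimal pointwise approximation of SDEs based on Brownian motion at discrete points, \textit{Ann. Appl. Probab.} 14 (2004).

\bibitem{Norris} J. Norris, Simplified Malliavin calculus, in \textit{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986.

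\bibitem{Petrov} V. V. Petrov, \textit{Limit Theorems of Probability Theory}, Oxford University Press, 1995.

\bibitem{Reutenauer} C. Reutenauer, \textit{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Sato} K. Sato, \textit{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{ZuoGuo} R. Zuo and Q. Guo, Strong convergence of fully discrete tamed Euler approximations for time-changed stochastic delay differential equations, arXiv:2610.28552.

\end{thebibliography}

\end{document}
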